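\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=1in]{geometry}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{exam}{Example}
\numberwithin{equation}{section}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\N{\mathbb{N}}
\def\D{\mathbb{D}}
\def\Z{\mathbb{Z}}
\def\1{\mathbf{1}}
\def\bP{\mathbf{P}}
\def\bN{\mathbf{N}}
\def\qed{\hfill$\Box$\medskip}

\begin{document}
\allowdisplaybreaks
\title{\Large\bf Williams decomposition for superprocesses\\ without extinction or regularity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every superprocess with a local, spatially dependent branching mechanism has a Williams decomposition with respect to its extinction time. This removes both hypotheses of the theorem of Ren, Song and Zhang \cite{RSZ}, namely uniform extinction and differentiability of the extinction probability in time. In general the immigration along the spine is two-sided, the spine need not be an $h$-transform of the spatial motion, and it may die before the population does. As an application, we prove that the normalized superprocess converges to a point mass at extinction when the branching mechanism is comparable to a fixed power at infinity, for a class of motions containing all L\'evy processes. This conclusion fails when two different powers are allowed.
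\end{abstract}

\section{Introduction}

Let $X$ be a superprocess with spatial motion $\xi$ and branching mechanism $\Psi(x,z)$, and let $H$ be its extinction time. A Williams decomposition describes $X$, given $H=h$, as the mass that immigrates along a single path, called the spine. For spatially independent mechanisms it follows from the work of Abraham and Delmas \cite{AD} on L\'evy trees; see also \cite{AD26}. Delmas and H\'enard \cite{DH} treated spatially dependent quadratic mechanisms with smooth coefficients. The most general result we know of is due to Ren, Song and Zhang \cite[Theorem 3.5]{RSZ}. With $v(t,x):=-\log\P_{\delta_x}(H\le t)$, they assume:
\begin{itemize}
\item[{\bf(H1)}] $\sup_xv(t,x)<\infty$ for all $t>0$, and $v(t,x)\to0$ as $t\to\infty$;
\item[{\bf(H2)}] $w(t,x):=-\partial_tv(t,x)$ exists and is bounded on $[r,r']\times E$ whenever $0<r<r'<\infty$.
\end{itemize}
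For general spatially dependent mechanisms, {\bf(H2)} is checked in \cite{RSZ} by means of heat kernel estimates and H\"older continuity of $\Psi$. It can fail even for a conservative Feller motion with stable branching (Example \ref{ex1}). Assumption {\bf(H1)} excludes supercritical processes, and also motions that can stay in a region without branching.

The purpose of this paper is to prove the decomposition with no hypothesis of this kind (Theorem \ref{main}). The motion is any Hunt process and the coefficients of $\Psi$ are merely bounded and measurable. The law of $H$ may have atoms or a singular part, $H$ may be infinite, and $v$ may take the value $\infty$.

The statement changes in three ways. First, the density $w(t,x)\,dt$ is replaced by the Stieltjes measure of $v(\cdot,x)$, and the spine is built jointly with $h$. Second, the derivative $\Psi'_z(x,v(t,x))$ is replaced by the divided difference of $\Psi$ between $v(t-,x)$ and $v(t,x)$. Accordingly, families on one side of the spine die strictly before $h$, while those on the other side die no later than $h$. We take this asymmetry from the constructions of conditioned Galton--Watson trees by Geiger \cite{Ge} and by Geiger and Kersting \cite{GK}. Third, the spine has a lifetime $\sigma\le h$, which we obtain as in F\"ollmer's construction of the exit measure of a supermartingale \cite{Fo}. Section \ref{sec:ex} shows that all three features occur. The Laplace functional computation follows the pattern of \cite{RSZ}. The main new difficulty is to show that no mass is lost when the spine dies, and this is done in Lemma \ref{key}.

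We apply the decomposition to the behavior near extinction. Tribe \cite{Tr} proved that, for binary branching, $X_t/\|X_t\|$ converges to a point mass as $t\uparrow H$; see \cite{DK} for other neutral models and \cite{HM} for recent work on the support near the limit point. In \cite[Theorem 3.7]{RSZ} the same conclusion is derived from {\bf(H1)}, {\bf(H2)}, a compact support condition, and the assumption that the spine converges. These conditions are verified together there for diffusions with spatially independent branching. Theorem \ref{tribe} gives explicit conditions instead, which allow jumps and measurable dependence on $x$. Theorem \ref{sharp} shows that its condition on $\Psi$ is sharp in the scale of powers.

\section{Preliminary}

\subsection{Superprocesses and the extinction time}

Let $E$ be a locally compact separable metric space with one-point compactification $E_\partial$. Let $\xi=\{\xi_t,\Pi_x\}$ be a Hunt process on $E$ with cemetery $\partial$ and Borel semigroup $P_t$. We write $\Pi_{s,x}$ for its law when started from $x$ at time $s$. Functions and kernels on $E$ are taken to vanish at $\partial$. The branching mechanism is
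$$
\Psi(x,z)=-\alpha(x)z+b(x)z^2+\int_0^\infty(e^{-zy}-1+zy)\,n(x,dy),
$$
where $\alpha$ and $b\ge0$ are Borel functions, $n$ is a kernel, and $|\alpha(x)|+b(x)+\int_0^\infty(y\wedge y^2)\,n(x,dy)\le K$ for a constant $K$. This is the setting of \cite{RSZ}, and we assume nothing more unless we say so.

Let $X=\{X_t,\mathcal G_t,\P_\mu\}$ be the Hunt realization of the $(\xi,\Psi)$-superprocess, with values in the finite measures on $E$; see \cite[Chapter 5]{Li}. Write $\|\mu\|=\langle1,\mu\rangle$. For bounded Borel $f\ge0$ we have $\P_\mu e^{-\langle f,X_t\rangle}=e^{-\langle V_tf,\mu\rangle}$, where
\begin{equation}\label{int}
V_tf(x)+\Pi_x\int_0^t\Psi(\xi_s,V_{t-s}f(\xi_s))\,ds=P_tf(x).
\end{equation}
Moreover $V_tf\le e^{Kt}P_tf$ and $\P_\mu\langle f,X_t\rangle\le e^{Kt}\langle P_tf,\mu\rangle$.

Put
$$
\psi(x,z):=\Psi'_z(x,z)+\alpha(x)=2b(x)z+\int_0^\infty y(1-e^{-yz})\,n(x,dy),
$$
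extended to $z=\infty$ as a limit. As a function of $z$, it is increasing and concave, vanishes at $0$, and is at most $2K(1+z)$. To functions $u,u':[0,\infty)\times E\to[0,\infty]$ we attach the processes
$$
\psi(u)_s:=\psi(\xi_s,u(s,\xi_s)),\qquad
\Psi[u,u']_s:=\int_0^1\Psi'_z\big(\xi_s,\theta u(s,\xi_s)+(1-\theta)u'(s,\xi_s)\big)\,d\theta .
$$
We omit the time variable inside integrals. For finite values, $\Psi[u,u']$ is the divided difference of $\Psi$. It is increasing in both arguments, and concavity gives
\begin{equation}\label{dd}
\tfrac12\big(\psi(u)+\psi(u')\big)-K\le\Psi[u,u']\le\psi(u)+K\qquad\mbox{if }u\ge u'.
\end{equation}

Let $H:=\inf\{t\ge0:X_t=0\}$. For $t\in(-\infty,\infty]$ and $x\in E$, set
$$
v(t,x):=-\log\P_{\delta_x}(H\le t),\qquad v(t-,x):=-\log\P_{\delta_x}(H<t).
$$
Thus $v(t,x)=\infty$ for $t\le0$, $v(\infty,x)=0$, and $\P_\mu(H\le t)=e^{-\langle v(t,\cdot),\mu\rangle}$. The left end of the support of $H$ is
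$$
\ell(\mu):=\inf\{t<\infty:\langle v(t,\cdot),\mu\rangle<\infty\},\qquad \inf\emptyset:=\infty,
$$
and we write $\ell(x):=\ell(\delta_x)$. Let $m_x$ be the measure on $(\ell(x),\infty]$ given by
$$
m_x((a,a'])=v(a,x)-v(a',x),\qquad \ell(x)<a<a'\le\infty .
$$
By right continuity, this formula holds whenever $v(a,x)<\infty$.

\subsection{Excursion law}

Let $\D$ be the space of right continuous measure-valued paths $(\omega_t)_{t>0}$ that are absorbed at $0$, and let $H(\omega)$ be the absorption time. Put
$$
\lambda_t(x):=\lim_{k\to\infty}k^{-1}V_tk(x),\qquad E_0:=\{x\in E:\lambda_t(x)=0\mbox{ for all }t>0\}.
$$
For $x\in E_0$ there is a $\sigma$-finite measure $\N_x$ on $\D\setminus\{0\}$ under which $\omega$ is Markov with the transition semigroup of $X$ and $\N_x(1-e^{-\langle f,\omega_t\rangle})=V_tf(x)$; see \cite[Section 8.4]{Li} and \cite[Section 2.2]{RSZ}. Consequently, for $t_j>0$ and bounded $f_j\ge0$,
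\begin{equation}\label{N}
\N_x\big(1-e^{-\sum_j\langle f_j,\omega_{t_j}\rangle}\big)=-\log\P_{\delta_x}e^{-\sum_j\langle f_j,X_{t_j}\rangle},
\qquad \N_x(H>t)=v(t,x).
\end{equation}
We set $\N_x=0$ for $x\notin E_0$. Note that $x\in E_0$ if $v(t,x)<\infty$ for all $t>0$.

\section{Main results}

Write $v^a(s,x):=v(a-s,x)$ and $v^{a-}(s,x):=v((a-s)-,x)$. For $t\ge0$ and $h\in(0,\infty]$, define
$$
A^a_t:=\int_0^t\psi(v^a),\qquad
W^h_t:=\1_{\{A^a_t<\infty\text{ for some }a<h\}}\exp\Big\{-\int_0^t\Psi[v^{h-},v^h]\Big\}.
$$
The weight $W^h_t$ is increasing in $h$, and \eqref{dd} gives
\begin{equation}\label{Wb}
e^{-Kt-A^a_t}\le W_t^h\le e^{Kt},\qquad a<h.
\end{equation}

A \emph{spine} is a triple $(h,\sigma,\xi)$, where $0<\sigma\le h\le\infty$ and $\xi:[0,\sigma)\to E$ is c\`adl\`ag as a map into $E_\partial$. No limit at $\sigma$ is required.

\begin{prop}\label{spine}
For each $x\in E$ there is a unique measure $\Q_x$ on the space of spines such that, for all $t\ge0$ and all measurable $\Phi\ge0$,
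\begin{equation}\label{Q}
\Q_x\big[\Phi(h,\xi_{[0,t]});\sigma>t\big]
=\Pi_x\int\1_{\{t+r>\ell(x)\}}\,W_t^{t+r}\,\Phi(t+r,\xi_{[0,t]})\,m_{\xi_t}(dr).
\end{equation}
In particular, $h$ has distribution $m_x$ under $\Q_x$.
\end{prop}

Put $\Q_\mu:=\int\Q_x\,\mu(dx)$. For $r\in(0,\infty]$, define a subprobability measure on $\D$ by
$$
\overline\P^{\,r}_\mu:=\int_0^1\big(\P_{\theta\mu}\otimes\P_{(1-\theta)\mu}\big)\big(X'+X''\in\cdot\,,\ H(X')<r,\ H(X'')\le r\big)\,d\theta .
$$
Given a spine, we introduce three independent sources of mass.
\begin{description}
\item[Continuous immigration] $\mathcal N^1$ is a Poisson random measure on $[0,\sigma)\times\D$ with intensity
$$
b(\xi_s)\big(\1_{\{H(\omega)<h-s\}}+\1_{\{H(\omega)\le h-s\}}\big)\,\N_{\xi_s}(d\omega)\,ds .
$$
\item[Jump immigration] $\mathcal N^2$ is a Poisson random measure on $[0,\sigma)\times\D$ with intensity
$$
\int_0^\infty y\,n(\xi_s,dy)\,\overline\P^{\,h-s}_{y\delta_{\xi_s}}(d\omega)\,ds .
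$$
\item[Immigration at time 0] When $h>\ell(\mu)$, $X^0$ has law $\overline\P^{\,h}_\mu/\overline\P^{\,h}_\mu(\D)$.
\end{description}
With $\mathcal N:=\mathcal N^1+\mathcal N^2$, put
$$
\Lambda^*_t:=\int_{[0,t)\times\D}\omega_{t-s}\,\mathcal N(ds,d\omega),\qquad \Lambda_t:=X^0_t+\Lambda^*_t,\qquad t>0 .
$$
Let $\bN_x$ be the distribution of the spine and $\mathcal N$ when the spine is drawn from $\Q_x$. Let $\bP_\mu$ be the distribution of the spine, $\mathcal N$ and $X^0$ when the spine is drawn from $\1_{\{h>\ell(\mu)\}}\overline\P^{\,h}_\mu(\D)\,\Q_\mu$.

\begin{thrm}[Williams decomposition]\label{main}
Let $X$ be any $(\xi,\Psi)$-superprocess.
\begin{itemize}
\item[(i)] For every finite measure $\mu\ne0$, the pair $(h,\Lambda)$ under $\bP_\mu$ has the same finite dimensional distributions as $(H,X)$ under $\P_\mu(\,\cdot\,;H>\ell(\mu))$.
\item[(ii)] For every $x\in E_0$, the pair $(h,\Lambda^*)$ under $\bN_x$ has the same finite dimensional distributions as $(H,\omega)$ under $\N_x(\,\cdot\,;H>\ell(x))$.
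\end{itemize}
\end{thrm}

Thus, for $\P_\mu(H\in dh)$-almost every $h>\ell(\mu)$, including $h=\infty$ if it is charged, $X$ given $H=h$ is distributed as $\Lambda$ with the spine drawn from $\Q_\mu(\cdot\,|\,h)$. The only other possible value is $H=\ell(\mu)$. There the conditional law is $\P_\mu(\cdot\,|\,H\le\ell(\mu))$, so only the immigration at time $0$ is present. The theorem therefore disintegrates all of $\P_\mu$. One may think of the spine as the leftmost of the lineages that determine $H$, although the proofs use no genealogy.

\begin{cor}\label{cor}
If $\sup_xv(t,x)<\infty$ for all $t>0$, then $\sigma=h$ holds $\Q_x$-a.e. If moreover every $v(\cdot,x)$ is continuous on $(0,\infty)$, then for $h<\infty$ the intensity of $\mathcal N$ is
$$
\1_{\{H(\omega)<h-s\}}\Big(2b(\xi_s)\N_{\xi_s}(d\omega)+\int_0^\infty y\,n(\xi_s,dy)\P_{y\delta_{\xi_s}}(X\in d\omega)\Big)ds,
$$
and $X^0$ has law $\P_\mu(\cdot\,|\,H<h)$. If {\bf(H2)} also holds, then for almost every $h<\infty$ the conditional law of the spine on $[0,t]$, $t<h$, has density
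$$
\frac{w(h-t,\xi_t)}{\langle w(h,\cdot),\mu\rangle}\exp\Big\{-\int_0^t\Psi'_z(\xi_s,v(h-s,\xi_s))\,ds\Big\}
$$
with respect to $\int\Pi_x\,\mu(dx)$.
\end{cor}

The last case is the decomposition of \cite{RSZ}, where {\bf(H2)} provides a version of the conditional law for every $h$.

For the application we use two explicit assumptions.
\begin{itemize}
\item[{\bf(A1)}] $\xi$ is conservative, and there are $C,\gamma>0$ and a complete metric $d\le1$ inducing the topology of $E$ such that $\Pi_x[\sup_{s\le r}d(x,\xi_s)]\le Cr^\gamma$ for all $x\in E$ and $r>0$.
\item[{\bf(A2)}] There are $\beta\in(0,1]$ and $c,C,z_0>0$ such that $cz^{1+\beta}\le\Psi(x,z)\le Cz^{1+\beta}$ for all $x\in E$ and $z\ge z_0$.
\end{itemize}
Assumption {\bf(A1)} holds for all L\'evy processes, for diffusions with bounded coefficients, and for Markov chains with bounded rates. Assumption {\bf(A2)} holds with $\beta=1$ whenever $\inf b>0$, whatever $\alpha$ and $n$ are.

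\begin{thrm}\label{tribe}
Assume {\bf(A1)} and {\bf(A2)}, and let $\mu\ne0$. Then $\xi_{h-}$ exists in $E$, $\Q_\mu$-a.e.\ on $\{h<\infty\}$. There is an $E$-valued random variable $Z$ such that
$$
\lim_{t\uparrow H}\frac{X_t}{\|X_t\|}=\delta_Z\quad\mbox{weakly},\qquad\P_\mu\mbox{-a.s. on }\{H<\infty\}.
$$
For all measurable $\Phi\ge0$,
$$
\P_\mu[\Phi(H,Z);H<\infty]=\Q_\mu\big[e^{-\langle v(h,\cdot),\mu\rangle}\Phi(h,\xi_{h-});h<\infty\big].
$$
\end{thrm}

\begin{thrm}\label{sharp}
Let $0<\beta<\beta'\le1$. There are a Feller process on a compact space satisfying {\bf(A1)}, a mechanism with $\Psi(x,z)=z^{1+\beta}$ or $z^{1+\beta'}$ according to $x$, and a measure $\mu$, with the following properties. Assumption {\bf(H1)} holds, the law of $H$ has an atom, and with positive $\P_\mu$-probability $X_t/\|X_t\|$ does not converge to a point mass as $t\uparrow H$.
\end{thrm}

We do not know whether the rate in {\bf(A1)} can be dropped from Theorem \ref{tribe}.

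\section{Proofs of Main Results}

By a \emph{family} $g$ we mean finitely many times $r_i>0$ together with bounded Borel functions $g_i\ge0$. Put
$$
U_g(s,x):=-\log\P_{\delta_x}\exp\Big\{-\sum_{r_i>s}\langle g_i,X_{r_i-s}\rangle\Big\}.
$$

\begin{lemma}\label{FK}
For two families $g,g'$ with the same times,
$$
(U_g-U_{g'})(s,x)=\Pi_{s,x}\sum_{r_i>s}e^{-\int_s^{r_i}\Psi[U_g,U_{g'}]}(g_i-g_i')(\xi_{r_i}).
$$
In particular, if $t<r_i$ for all $i$, then
\begin{equation}\label{FK2}
(U_g-U_{g'})(0,x)=\Pi_x\big[e^{-\int_0^t\Psi[U_g,U_{g'}]}(U_g-U_{g'})(t,\xi_t)\big].
\end{equation}
\end{lemma}
\textbf{Proof:} By \cite[Proposition 5.14]{Li}, $U_g$ is a bounded solution of
$$
U_g(s,x)+\Pi_{s,x}\int_s^\infty\Psi(\xi_r,U_g(r,\xi_r))\,dr=\Pi_{s,x}\sum_{r_i>s}g_i(\xi_{r_i}),
$$
and it vanishes after the last time $r_i$. Hence $U_g-U_{g'}$ solves a linear equation with the bounded potential $\Psi[U_g,U_{g'}]$. The Feynman--Kac formula gives a bounded solution of this equation, and Gronwall's inequality shows that there is only one. The Markov property then gives \eqref{FK2}. \qed

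The next lemma takes the place of {\bf(H1)}. The use of an integral such as $A^a$ to detect where a solution blows up is familiar from the theory of fine traces \cite{Dy}.

\begin{lemma}\label{loc}
Let $a<\infty$ and $v(a,x)<\infty$. Let $u_k=U_g$, where $g$ consists of the constant $k$ at time $a$ and at finitely many fixed later times. Put $A_k(t):=\int_0^t\psi(u_k)$.
\begin{itemize}
\item[(i)] For $t<a$ and $M<\infty$, the variables $u_k(t,\xi_t)\1_{\{A_k(t)\le M\}}$, $k\ge1$, are uniformly integrable under $\Pi_x$, with means at most $e^{M+Kt}v(a,x)$.
\item[(ii)] For every $t\ge0$, $v^a(t,\xi_t)<\infty$ holds $\Pi_x$-a.s.\ on $\{A^a_t<\infty\}$.
\item[(iii)] $A^a_t\to0$ in $\Pi_x$-probability as $t\downarrow0$.
\end{itemize}
\end{lemma}
\textbf{Proof:} We have $u_k(t,\cdot)\uparrow v^a(t,\cdot)$ for $t<a$, and $A_k(t)\uparrow A^a_t$ for $t\le a$. For $k\ge j\ge0$ and $t<a$, \eqref{FK2} and \eqref{dd} give
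$$
\Pi_x\big[(u_k-u_j)(t,\xi_t);A_k(t)\le M\big]\le e^{M+Kt}\big(v(a,x)-u_j(0,x)\big).
$$
The right side tends to $0$ as $j\to\infty$, and each $u_j$ is bounded. This proves uniform integrability, and $j=0$ gives the bound on the means.

Since $A_k(t)\le A^a_t$, monotone convergence now gives $\Pi_x[v^a(t,\xi_t);A^a_t\le M]<\infty$. This is (ii) for $t<a$. Lemma \ref{FK} also gives $v(a,x)\ge ke^{-Ka}\Pi_x[e^{-A^a_a};\xi_a\in E]$ for every $k$. So $\xi_a=\partial$ a.s.\ on $\{A^a_a<\infty\}$, which is (ii) for $t\ge a$.

Finally, $A_k(t)\wedge1=\int_0^t\psi(u_k)_s\1_{\{A_k(s)<1\}}ds$. By (i), its mean is at most $2Kt(1+e^{1+Kt}v(a,x))$ for $t<a$. Letting $k\to\infty$ proves (iii). \qed

\subsection{The spine}

For $a<a'\le\infty$, let $\mathcal P_N$ be the partition of $(a,a']$ by the points of $2^{-N}\Z\cap(a,a'\wedge N)$. If $(a_N,a_N']$ is the cell containing $h$, then $a_N<h\le a_N'$, $a_N\uparrow h$ and $a_N'\downarrow h$. Put
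$$
W^{a,a'}_t:=\1_{\{A^a_t<\infty\}}e^{-\int_0^t\Psi[v^a,v^{a'}]}.
$$
By \eqref{dd} and dominated convergence, $W_t^{a_N,a_N'}\to W^h_t$ for every path and every $h$.

\medskip\noindent\textbf{Proof of Proposition \ref{spine}:} Let $\nu^x_t$ be the measure on pairs $(h,\xi_{[0,t]})$ defined by the right side of \eqref{Q}.

{\bf Step 1} We show that
\begin{equation}\label{sub}
\nu^x_t(h\in\cdot)\le m_x .
\end{equation}
Let $\ell(x)<a<a'$ and $t<a$. Apply \eqref{FK2} to the family with the constant $k$ at times $a$ and $a'$, and the family with $k$ at time $a'$ only. A term at time $\infty$ is always omitted. Letting $k\to\infty$, Fatou's lemma and Lemma \ref{loc}(ii) give
\begin{equation}\label{cell}
\Pi_x\big[W^{a,a'}_t\,m_{\xi_t}((a-t,a'-t])\big]\le m_x((a,a']).
\end{equation}
For $t\ge a$ the left side is zero, by Lemma \ref{loc}(ii). Now sum \eqref{cell} over the cells of $\mathcal P_N$ and use Fatou's lemma again. This gives \eqref{sub} on all intervals $(a,a']$, hence on all Borel sets.

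{\bf Step 2} The weight $W^h_{s+t}$ is the product of $W^h_s$ and the weight $W_t^{h-s}$ of the shifted path $\xi_{s+\cdot}$. Apply Lemma \ref{loc}(ii) to all rational $a>\ell(x)$. It shows that, $\Pi_x$-a.s.\ on $\{\xi_s\in E\}$, every $h>\ell(x)$ with $W^h_s>0$ satisfies $h-s>\ell(\xi_s)$. By the Markov property, under $\nu^x_{s+t}$ the past $\xi_{[0,s]}$ and the shifted pair $(h',\xi')=(h-s,\xi_{s+\cdot})$ therefore have distribution
\begin{equation}\label{comp}
\Pi_x(d\xi_{[0,s]})\,\1_{\{s+h'>\ell(x)\}}W_s^{s+h'}\,\nu_t^{\xi_s}(dh',d\xi').
\end{equation}
By \eqref{sub}, the image of $\nu^x_{s+t}$ under restriction to $[0,s]$ is at most $\nu^x_s$. It follows that this image decreases in $t$.

{\bf Step 3} We show that the image increases to $\nu^x_s$ as $t\downarrow0$. By \eqref{comp} and monotone convergence it suffices to take $s=0$, that is, to prove that $\nu_t^x(h>a)\to v(a,x)$ for $\ell(x)<a<\infty$. With $u_k$ as in Lemma \ref{loc}, \eqref{Wb} gives, for $t<a$ and $\epsilon>0$,
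$$
\nu^x_t(h>a)\ge e^{-\epsilon-Kt}\,\Pi_x\big[u_k(t,\xi_t);A^a_t\le\epsilon\big].
$$
As $t\downarrow0$, the right side tends to $e^{-\epsilon}u_k(0,x)$, by Lemma \ref{loc}(iii) and the integral equation for $u_k$. Now let $k\to\infty$ and $\epsilon\to0$.

{\bf Step 4} We may restrict $h$ to an interval of finite $m_x$-measure. For rational $t$, let $Y_t$ be either a c\`adl\`ag path on $[0,t]$ or a symbol $\dagger$. For rationals $0=r_0<\dots<r_q$, define a distribution of $(h,Y_{r_0},\dots,Y_{r_q})$ as follows. On the event that $i$ is the last index with $Y_{r_i}\neq\dagger$, the pair $(h,Y_{r_i})$ has distribution $\nu^x_{r_i}$ minus the image of $\nu^x_{r_{i+1}}$, or $\nu^x_{r_q}$ if $i=q$. The earlier paths are the restrictions of $Y_{r_i}$.

By Step 2 these are positive measures, and they are consistent. Apply Kolmogorov's extension theorem, put $\sigma:=\sup\{t:Y_t\ne\dagger\}$, and paste the paths together. Step 3 gives $\sigma>0$ and \eqref{Q} for every $t$. Since $\nu_t^x$ is carried by $\{h>t\}$, we have $\sigma\le h$. Uniqueness, and measurability in $x$, follow from the monotone class theorem. \qed

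Formula \eqref{comp} also gives a Markov property. Under $\Q_x$, on $\{\sigma>s\}$, the past $\xi_{[0,s]}$ and the shifted spine $(h',\sigma',\xi')=(h-s,\sigma-s,\xi_{s+\cdot})$ have distribution
\begin{equation}\label{markov}
\Pi_x(d\xi_{[0,s]})\,\1_{\{s+h'>\ell(x)\}}W_s^{s+h'}\,\Q_{\xi_s}(dh',d\sigma',d\xi').
\end{equation}

\noindent\textbf{Proof of Corollary \ref{cor}:} Let $0<t<a<a'$. On $[0,t)$ we have $v^a=U_g$, where $g$ consists of the bounded function $v(a-t,\cdot)$ at time $t$, and likewise for $v^{a'}$. By Lemma \ref{FK}, \eqref{cell} is then an equality. Bounded convergence along $\mathcal P_N$ gives $\Q_x(\sigma>t,h>a)=\Q_x(h>a)$. Hence $\sigma=h$ a.e.

If $v(\cdot,x)$ is continuous for all $x$, then $H$ has no finite atoms under $\N_x$ or $\P_\mu$. The branching property then gives $\overline\P^{\,r}_\mu=\P_\mu(\,\cdot\,;H<r)$ for $r<\infty$. Under {\bf(H2)} we have $m_x(dr)=w(r,x)\,dr$ on $(0,\infty)$, and the last assertion is read off from \eqref{Q}. \qed

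\subsection{Williams decomposition}

We first check that the excursion laws needed along the spine exist.

\begin{lemma}\label{E0}
For $\Q_x$-almost every spine, the following holds for almost every $s<\sigma$: $h-s>\ell(\xi_s)$, and either $b(\xi_s)=0$ or $\xi_s\in E_0$.
\end{lemma}
\textbf{Proof:} The first claim follows from \eqref{Q} and Fubini's theorem. For the second, use $\Psi(x,z)\ge-Kz+b(x)z^2$ and $V_rk\le e^{Kr}k$ in \eqref{int} to get
$$
\Pi_x\int_0^tb(\xi_s)\big(V_{t-s}k(\xi_s)\big)^2ds\le e^{Kt}k .
$$
Divide by $k^2$ and let $k\to\infty$. Then $ds\otimes\Pi_x$-a.e.\ we have $b(\xi_s)\lambda_{t-s}(\xi_s)=0$ for all rational $t>s$. The semigroup property gives $\lambda_{r'}\le e^{K(r'-r)}\lambda_r$ for $r'>r$, so $b(\xi_s)>0$ implies $\xi_s\in E_0$. By \eqref{Q} this carries over to $\Q_x$. \qed

Fix $0<t_1<\dots<t_l=T$ and bounded Borel functions $f_1,\dots,f_l\ge0$. In this subsection $C$ depends only on these data and on $K$. Put
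$$
F_s(\omega):=\exp\Big\{-\sum_{t_j>s}\langle f_j,\omega_{t_j-s}\rangle\Big\},\qquad
J^a(s,x):=-\log\P_{\delta_x}[F_s;H\le a-s],
$$
and define $J^{a-}$ in the same way with $H<a-s$.

Suppose that $u=U_g$, and that $u+\eta$ corresponds to the family obtained by adding the pairs $(t_j,f_j)$ to $g$. Lemma \ref{FK} and \eqref{dd} give
\begin{equation}\label{eta}
\eta(s,y)=\Pi_{s,y}\sum_{t_j>s}e^{-\int_s^{t_j}\Psi[u+\eta,u]}f_j(\xi_{t_j})\le C\sum_{t_j>s}\Pi_{s,y}\,e^{-\int_s^{t_j}\psi(u)} .
\end{equation}
Thus $0\le\eta\le C$, and $\eta$ decreases when $g$ increases. Passing to the limit gives $v^a\le J^a\le v^a+C$. Since $\psi(x,\cdot)$ is subadditive, the process
$$
D^h:=\Psi[J^{h-},J^h]-\Psi[v^{h-},v^h]
$$
takes values in $[0,C]$ for almost every $s<\sigma$. It vanishes after time $T$.

\begin{lemma}\label{key}
If $\ell(x)<a<\infty$, then
$$
J^a(0,x)-J^\infty(0,x)=\Q_x\big[e^{-\int_0^\sigma D^h};h>a\big].
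$$
\end{lemma}
\textbf{Proof:} Let $a=a_0<\dots<a_q=\infty$ be the points of the partition $\mathcal P_N$ of $(a,\infty]$. Let $u^i$ correspond to the family with the constant $k$ at the times $a_i,\dots,a_{q-1}$, so that $u^q=0$. Let $\tilde u^i=u^i+\eta^i$ be obtained by adding the pairs $(t_j,f_j)$. The dependence on $k$ is suppressed. For $s<a_i$ we have $u^i(s,\cdot)\uparrow v^{a_i}(s,\cdot)$ and $\tilde u^i(s,\cdot)\uparrow J^{a_i}(s,\cdot)$ as $k\to\infty$. We will let $k$, $N$ and a truncation level $M$ tend to infinity, in that order.

{\bf Step 1} For $1\le i\le q$, write
$$
p=\Psi[u^{i-1},u^i],\qquad\tilde p=\Psi[\tilde u^{i-1},\tilde u^i],\qquad\Delta_s=(u^{i-1}-u^i)(s,\xi_s).
$$
Then $0\le\tilde p-p\le C$, and $\tilde p=p$ after time $T$. By Lemma \ref{FK},
$$
(\eta^i-\eta^{i-1})(0,x)=k\,\Pi_x\big[e^{-\int_0^{a_{i-1}}p}-e^{-\int_0^{a_{i-1}}\tilde p};\ \xi_{a_{i-1}}\in E\big].
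$$
Use the identity $e^{-\int_0^rp}-e^{-\int_0^r\tilde p}=\int_0^re^{-\int_0^s\tilde p}(\tilde p_s-p_s)e^{-\int_s^rp}ds$, the Markov property at $s$, and Lemma \ref{FK} once more. This gives
\begin{equation}\label{duh}
(\eta^i-\eta^{i-1})(0,x)=\Pi_x\int_0^{a_{i-1}\wedge T}e^{-\int_0^s\tilde p}\,(\tilde p_s-p_s)\,\Delta_s\,ds .
\end{equation}
As $k\to\infty$, the sum over $i$ of the left sides tends to
$$
S:=J^\infty(0,x)-J^a(0,x)+v(a,x).
$$

{\bf Step 2} Put $A^{(i)}(s):=\int_0^s\psi(u^i)$. Let $R_i$ be the part of the right side of \eqref{duh} that comes from $\{A^{(i-1)}(s)>M\}$. We claim that
\begin{equation}\label{tail}
\sum_{i=1}^qR_i\le Ce^{-M/4},\qquad\mbox{uniformly in $k$ and $N$.}
\end{equation}
Let $B:=A^{(i-1)}-A^{(i)}$, an increasing process. Since $\eta^{i-1}\le\eta^i$ and $\psi$ is concave,
$$
(\tilde p_s-p_s)\Delta_s\le\eta^i\int_0^1\psi'_z\big(\xi_s,\theta u^{i-1}+(1-\theta)u^i\big)\Delta_s\,d\theta=\eta^i\,\big(\psi(u^{i-1})_s-\psi(u^i)_s\big),
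$$
where the functions are evaluated at $(s,\xi_s)$. The last factor is $dB(s)/ds$. By \eqref{dd}, $\int_0^s\tilde p\ge A^{(i)}(s)+\frac12B(s)-Ks$. We also have
$$
\1_{\{A^{(i-1)}(s)>M\}}\le e^{(A^{(i)}(s)+B(s)-M)/4}.
$$
Bounding $\eta^i$ by \eqref{eta} and using the Markov property, we obtain
\begin{align*}
R_i&\le Ce^{-M/4}\sum_{j=1}^l\Pi_x\int_0^{t_j}e^{-\frac34A^{(i)}(s)-\frac14B(s)}\,e^{-(A^{(i)}(t_j)-A^{(i)}(s))}\,dB(s)\\
&\le4Ce^{-M/4}\sum_{j=1}^l\Pi_x\Big[e^{-\frac34A^{(i)}(t_j)}\big(1-e^{-\frac14B(t_j)}\big)\Big]\\
&\le4Ce^{-M/4}\sum_{j=1}^l\Pi_x\Big[e^{-\frac34A^{(i)}(t_j)}-e^{-\frac34A^{(i-1)}(t_j)}\Big].
\end{align*}
The sum over $i$ telescopes, which proves \eqref{tail}.

{\bf Step 3} In the remaining part of \eqref{duh}, the integrand is at most $Cu^{i-1}(s,\xi_s)\1_{\{A^{(i-1)}(s)\le M\}}$. By Lemma \ref{loc}(i), it is uniformly integrable for each $s$, with means bounded in $s$. As $k\to\infty$, the indicator decreases to that of $\{A_s^{a_{i-1}}\le M\}$. On this event $\Delta_s\to m_{\xi_s}((a_{i-1}-s,a_i-s])$ a.s., by Lemma \ref{loc}(ii). The exponent $\int_0^s\tilde p$ converges monotonically. Hence
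\begin{equation}\label{approx}
\Big|S-\int_0^Tds\;\Pi_x\int\1_{\{s+r>a\}}\,\Phi_{N,M}(s,s+r)\,m_{\xi_s}(dr)\Big|\le Ce^{-M/4},
\end{equation}
where, for $h\in(a_{i-1},a_i]$,
$$
\Phi_{N,M}(s,h):=\1_{\{A_s^{a_{i-1}}\le M\}}\,e^{-\int_0^s\Psi[J^{a_{i-1}},J^{a_i}]}\big(\Psi[J^{a_{i-1}},J^{a_i}]_s-\Psi[v^{a_{i-1}},v^{a_i}]_s\big).
$$
Here we have added the terms with $s\ge a_{i-1}$, which vanish by Lemma \ref{loc}(ii).

{\bf Step 4} By \eqref{Wb}, $\Phi_{N,M}(s,h)\le Ce^MW^h_s$, and this bound is integrable by \eqref{sub}. In \eqref{approx} only values with $h-s>\ell(\xi_s)$ occur. For these, as $N\to\infty$,
$$
\Phi_{N,M}(s,h)\to\1_{\{A^{a'}_s\le M\text{ for some }a'<h\}}\,W^h_s\,e^{-\int_0^sD^h}D^h_s .
$$
The exponent converges by dominated convergence, since $A^{a'}_s<\infty$ on the event in the indicator. Let $N\to\infty$ in \eqref{approx}, and then let $M\to\infty$ using monotone convergence. By \eqref{Q},
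$$
S=\int_0^T\Q_x\big[e^{-\int_0^sD^h}D^h_s;\sigma>s,h>a\big]ds=\Q_x\big[1-e^{-\int_0^\sigma D^h};h>a\big].
$$
Since $\Q_x(h>a)=v(a,x)$, the lemma follows. \qed

\noindent\textbf{Proof of Theorem \ref{main}:} Write $v^\theta=\theta v^{h-}+(1-\theta)v^h$ and $J^\theta=\theta J^{h-}+(1-\theta)J^h$. Let $s$ be as in Lemma \ref{E0}, and evaluate all functions at $(s,\xi_s)$. Monotone limits in \eqref{N} give, when $\xi_s\in E_0$,
$$
\N_{\xi_s}[1-F_s;H\le h-s]=J^h-v^h,\qquad\N_{\xi_s}[1-F_s;H<h-s]=J^{h-}-v^{h-}.
$$
The branching property gives
$$
\overline\P^{\,h-s}_{y\delta_{\xi_s}}[1-F_s]=\int_0^1\big(e^{-yv^\theta}-e^{-yJ^\theta}\big)d\theta .
$$
So the integral of $1-F_s$ against the intensity of $\mathcal N$ at time $s$ equals
$$
\int_0^1\big(\psi(\xi_s,J^\theta)-\psi(\xi_s,v^\theta)\big)d\theta=D^h_s .
$$
By the exponential formula, the conditional mean of $F_0(\Lambda^*)$ given the spine is $e^{-\int_0^\sigma D^h}$. Lemma \ref{key} then gives, for $\ell(x)<a<a'\le\infty$,
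\begin{equation}\label{exc}
\bN_x[F_0(\Lambda^*);a<h\le a']=J^a(0,x)-J^{a'}(0,x).
\end{equation}
For $x\in E_0$, the right side is $\N_x[F_0;a<H\le a']$ by \eqref{N}. Laplace functionals determine finite dimensional distributions, so (ii) follows.

For (i), put $j(h):=\langle J^h(0,\cdot),\mu\rangle$. On $(\ell(\mu),\infty]$ this function is finite, decreasing and right continuous, and $\P_\mu[F_0;H\le h]=e^{-j(h)}$. The chain rule for Stieltjes measures gives, for $\ell(\mu)<a<a'$,
$$
\P_\mu[F_0;a<H\le a']=\int_{(a,a']}\Big(\int_0^1e^{-\theta j(h-)-(1-\theta)j(h)}d\theta\Big)\,(-dj)(h).
$$
The inner integral is $\overline\P^{\,h}_\mu[F_0]$. Integrating \eqref{exc} against $\mu$ shows that $(-dj)(h)=\Q_\mu[e^{-\int_0^\sigma D^h};dh]$. Therefore
$$
\P_\mu[F_0;a<H\le a']=\Q_\mu\Big[\overline\P^{\,h}_\mu[F_0]\,e^{-\int_0^\sigma D^h};a<h\le a'\Big]=\bP_\mu[F_0(\Lambda);a<h\le a'],
$$
which proves (i). \qed

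\subsection{Convergence to a point mass}

We use the following comparison. Suppose that $\xi$ is conservative and that $\Psi(x,\cdot)\ge\Psi_1$ for all $x$, where $\Psi_1$ is locally Lipschitz and $\Psi_1(0)=0$. Then $V_tk$ is at most the solution of $u'=-\Psi_1(u)$, $u(0)=k$. Indeed, by \eqref{int} the difference solves a linear equation with a source of one sign. The same holds with both inequalities reversed.

In this subsection {\bf(A1)} and {\bf(A2)} are in force. Fix $R<\infty$, on which the constants may depend, and put $\phi(r):=r^{-1/\beta}$.

\begin{lemma}\label{hold}
There is $\kappa>0$ such that, for all $x\in E$,
\begin{align}
c\,\phi(r)\le v(r,x)&\le C\phi(r),&&0<r\le R,\label{two}\\
v(u,x)-v(u+r,x)&\le C(r/u)^\kappa\phi(u),&&0<r\le u,\ u+r\le R.\label{holder}
\end{align}
\end{lemma}
\textbf{Proof:} By {\bf(A2)} and convexity, $cz^{1+\beta}-K'z\le\Psi(x,z)\le Cz^{1+\beta}+K'z$ for all $z\ge0$ and some $K'$. Comparison gives \eqref{two}.

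For large $z$, convexity gives $\Psi(x,z)/z\le\Psi'_z(x,z)\le\Psi(x,2z)/z$, so $\psi(x,z)$ is comparable to $z^\beta$. Since $\psi$ is concave,
$$
\frac{\psi(x,Lz)-\psi(x,z)}{Lz}\le\psi'_z(x,z)\le\frac{\psi(x,z)}z .
$$
Taking $L$ large, we see that $\psi'_z(x,z)$ is comparable to $z^{\beta-1}$ for large $z$. The upper bound $\psi'_z(x,z)\le Cz^{\beta-1}$ holds for all $z\ge c\phi(R)$.

Let $r<u$ and $t=u-r$; the case $r=u$ follows from \eqref{two}. Lemma \ref{FK}, applied to $v(r,\cdot)$, $v(2r,\cdot)$ and $0$ at time $t$, gives
$$
v(u,x)-v(u+r,x)\le\Pi_x\big[e^{-\int_0^t\Psi[v^u,v^{u+r}]}v(r,\xi_t)\big],\qquad
v(u,x)=\Pi_x\big[e^{-\int_0^t\Psi[v^u,0]}v(r,\xi_t)\big].
$$
By concavity,
$$
\Psi[v^u,v^{u+r}]_s-\Psi[v^u,0]_s\ge\tfrac12v^{u+r}(s,\xi_s)\,\psi_z'(\xi_s,v^u(s,\xi_s))\ge0 .
$$
By \eqref{two}, this is at least $\kappa/(u-s)$ when $r\le u-s\le r_0$, for suitable constants $\kappa,r_0>0$. Integrating in $s$ gives \eqref{holder}. \qed

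In particular $E_0=E$, $\ell(\mu)=0$ and $v(\cdot,x)$ is continuous, so the first two assertions of Corollary \ref{cor} apply.

\medskip\noindent\textbf{Proof of Theorem \ref{tribe}:} Fix $a\in(0,R)$; it suffices to work on $\{a<h\le R\}$. Let $u$ run through the small values of $2^{-k}$, and let $s_u$ be the point of $u\Z$ with $u<h-s_u\le2u$. Let $\Theta_s$ denote the shift of the spine and of $\mathcal N$ by time $s$. Choose $\delta>0$ with
\begin{equation}\label{delta}
(1+\delta)(1/\beta+\delta)<1/\beta+\gamma/2 .
\end{equation}

{\bf Step 1} For every event $\Gamma$,
\begin{equation}\label{transfer}
\bN_x(a<h\le R,\ \Theta_{s_u}\in\Gamma)\le C\,v(a,x)\,\phi(u)^{-1}\sup_y\bN_y(\Gamma,\ u<h\le2u).
\end{equation}
To see this, use \eqref{markov} and the monotonicity of $W^h_s$ in $h$. They bound the left side by the supremum times $\sum_s\Pi_x[W_s^{s+2u}]$, where $s$ runs through $u\Z\cap(a-2u,R)$. By \eqref{two} there is a constant $L$ with $v(2u,\cdot)-v(Lu,\cdot)\ge c\phi(u)$. Then \eqref{Q} gives
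$$
c\phi(u)\,\Pi_x[W_s^{s+2u}]\le\Q_x(s+2u<h\le s+Lu).
$$
The sum over $s$ of the right sides is at most $Lv(a,x)$, and \eqref{transfer} follows.

{\bf Step 2} We show that the spine converges. Let
$$
\Gamma_u:=\Big\{\sup_{t\le h-u/4}d(\xi_0,\xi_t)>u^{\gamma/2}\Big\}.
$$
On $\Gamma_u\cap\{u<h\le2u\}$ there is $t\in\frac u8\Z\cap[0,2u]$ with $h>t+u/8$ and $\sup_{s\le t}d(\xi_0,\xi_s)>u^{\gamma/2}$. By \eqref{Q}, \eqref{two} and {\bf(A1)}, each of these 17 events has $\Q_y$-measure at most $C\phi(u)u^{\gamma/2}$. Apply \eqref{transfer} and the Borel--Cantelli lemma. For all small $u$, the oscillation of $\xi$ on $[h-u,h-u/4]$ is then at most $2u^{\gamma/2}$. Consecutive intervals overlap and $d$ is complete, so $\xi_{h-}$ exists in $E$.

{\bf Step 3} We show that recent immigrants stay close to the spine. Let
$$
\Gamma'_u:=\big\{\langle d(\xi_0,\cdot),\Lambda_t^*\rangle>u^{1/\beta+\gamma/2}\mbox{ for some rational }t\in(0,2u]\big\}.
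$$
Fix $y$, and put $g_t(z):=\Pi_z[\sup_{s\le2u-t}d(y,\xi_s)]$. Then $g_t\ge d(y,\cdot)$, and $P_{t'-t}g_{t'}\le g_t$ for $t\le t'\le 2u$. Hence $e^{-Kt}\langle g_t,\omega_t\rangle$ is a nonnegative supermartingale under $\N_y$, with mean at most $g_0(y)\le Cu^\gamma$. Apply the maximal inequality on finite sets of times, together with Theorem \ref{main}(ii). This gives $\bN_y(\Gamma_u')\le C\phi(u)u^{\gamma/2}$. By \eqref{transfer} and the Borel--Cantelli lemma, $\Theta_{s_u}\notin\Gamma'_u$ for all small $u$.

{\bf Step 4} We show that old immigrants are extinct near $h$. Let $r=u^{1+\delta}\le u/2$. Given the spine, the mean number of immigrants born before $h-u$ and alive at $h-r$ is
$$
\int_u^h\big[\psi(\xi_{h-\rho},v(\rho-r,\xi_{h-\rho}))-\psi(\xi_{h-\rho},v(\rho,\xi_{h-\rho}))\big]d\rho
\le C\int_u^h\phi(\rho)^{\beta}(r/\rho)^\kappa\,d\rho\le Cu^{\kappa\delta}.
$$
Here we used the bound on $\psi'_z$ and Lemma \ref{hold}. So for all small $u$ there are no such immigrants.

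The conclusions of Steps 2--4 hold $\bN_x$-a.e.\ for every $x$, hence $\bP_\mu$-a.s. Under $\bP_\mu$, the process $X^0$ also dies strictly before $h$.

{\bf Step 5} We bound the total mass from below. Let $T_k:=\inf\{t:\|X_t\|\le2^{-k}\}$ and $\rho_k:=(k^22^{-k})^\beta$. The strong Markov property and \eqref{two} give
$$
\P_\mu(T_k<\infty,\ H-T_k>\rho_k)\le Ck^{-2}.
$$
So a.s.\ on $\{H<\infty\}$, for all large $k$ we have $\|X_t\|>2^{-k}$ for $t<H-\rho_k$. Choosing $k$ with $\rho_k<H-t\le\rho_{k-1}$, we get $\|X_t\|\ge(H-t)^{1/\beta+\delta}$ for $t<H$ close to $H$. By Theorem \ref{main}(i), the same bound holds for $(h,\Lambda)$ at rational times.

To conclude, let $t<h$ be rational and close to $h$, and choose $u$ with $(u/2)^{1+\delta}<h-t\le u^{1+\delta}$. By Step 4, $\Lambda_t$ consists only of immigrants born after $s_u$. Steps 3 and 5 then give
$$
\frac{\langle d(\xi_{s_u},\cdot),\Lambda_t\rangle}{\|\Lambda_t\|}\le Cu^{1/\beta+\gamma/2-(1+\delta)(1/\beta+\delta)},
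$$
which tends to $0$ by \eqref{delta}. By Step 2, $\Lambda_t/\|\Lambda_t\|\to\delta_{\xi_{h-}}$ as $t\uparrow h$ through the rationals. Theorem \ref{main}(i) transfers this convergence to $X$, together with the joint law of $h$ and the limit. Right continuity of $X$ removes the restriction to rational times. \qed

\section{Examples}\label{sec:ex}

The first example proves Theorem \ref{sharp}.

\begin{exam}\label{ex1}\rm
Let $0<\beta<\beta'\le1$, and fix $p$ with $1/\beta'<p<1/\beta$. On $[-1,1]$, let the points of $[-1,0]$ be traps. On $(0,1]$, let $\xi$ move to the left at unit speed and jump from $y$ to $-y$ at rate $p/y$. Started at $x>0$, it jumps before reaching $0$, from a position with density $py^{p-1}x^{-p}$ on $(0,x)$. This is a conservative Feller process. It satisfies {\bf(A1)}, because $\Pi_x[\sup_{s\le r}|\xi_s-x|]\le(1+2p)r$. Let
$$
\Psi(y,z)=z^{1+\beta}\quad\mbox{for }y>0,\qquad\Psi(y,z)=z^{1+\beta'}\quad\mbox{for }y\le0 .
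$$
Comparison with $\Psi_1(z)=z^{1+\beta}\wedge z^{1+\beta'}$ gives {\bf(H1)}.
\end{exam}

\noindent\textbf{Proof of Theorem \ref{sharp}:} Start $X$ from $\delta_x$ with $x>0$. For $0<r\le x$, put $Y_r:=X_{x-r}((0,1])$ and $M_r:=X_{x-r}([-1,0])$. The mass $Y_r$ sits at the point $r$. As $r\downarrow0$, $r^{-p}Y_r$ is a nonnegative martingale with mean $x^{-p}$; let $Y^*$ be its limit. Solving $u'(y)=-u(y)^{1+\beta}-pu(y)/y$ with $u(r)=\lambda r^{-p}$ gives
$$
-\log\P_{\delta_x}e^{-\lambda r^{-p}Y_r}=x^{-p}\Big(\lambda^{-\beta}+\beta\int_r^xy^{-p\beta}dy\Big)^{-1/\beta}.
$$
Since $p\beta<1$, it follows that $-\log\P_{\delta_x}(Y^*=0)=cx^{-1/\beta}$, with $c>0$ independent of $x$.

On the other hand, $v(t,y)=(\beta't)^{-1/\beta'}$ for $y\le0$. Stop \eqref{int} at the jump of $\xi$ and use $\Psi\ge0$. Since $p>1/\beta'$, this gives
$$
v(x,x)\le\int_0^xpy^{p-1}x^{-p}(\beta'y)^{-1/\beta'}dy=Cx^{-1/\beta'}.
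$$
Fix $x$ so small that $Cx^{-1/\beta'}<cx^{-1/\beta}$. Then $\P_{\delta_x}(H\le x)>\P_{\delta_x}(Y^*=0)$, so the event $G:=\{H\le x,\ Y^*>0\}$ has positive probability. On $G$ we have $H=x$. Thus $H$ has an atom.

Next we show that $r^{-p}\|X_{x-r}\|$ is tight on $G$ as $r\downarrow0$. We have
$$
\P_{\delta_x}(H\le x\,|\,\mathcal G_{x-r})\le\exp\{-M_r(\beta'r)^{-1/\beta'}\}.
$$
The left side tends to $1$ a.s.\ on $\{H\le x\}$, by martingale convergence, since $X$ has no fixed discontinuities. Hence $M_rr^{-1/\beta'}\to0$ on $G$. Now apply the branching property at time $x-2r$. The mass $M_{2r}$ survives for a further time $r$ with conditional probability at most $M_{2r}(\beta'r)^{-1/\beta'}$. The descendants of $Y_{2r}$ have mean total mass $(2r/x)^p$. Therefore, for every $L>0$,
$$
\limsup_{r\downarrow0}\P_{\delta_x}\big(G,\ \|X_{x-r}\|>Lr^p\big)\le(2/x)^p/L .
$$

Finally, take two disjoint copies of $[-1,1]$, and let $\mu$ put unit mass at the point $x$ of each. The two subprocesses are independent, so with positive probability $G$ occurs for both, and then $H=x$. On this event each total mass at time $x-r$, divided by $r^p$, is tight and has a positive lower limit. So almost surely on this event, the ratio of the two masses tends neither to $0$ nor to $\infty$. Convergence of $X_t/\|X_t\|$ to a point mass would force one of these two limits. \qed

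The next example shows that the spine need not be an $h$-transform, and that two-sided immigration occurs even when $H$ has no atoms.

\begin{exam}\label{ex2}\rm
Let $E=\{*\}\cup(0,1]$ and $\Psi(x,z)=z^2$. The motion waits at $*$ for an exponential time $\tau$ of mean one and then jumps to $1$. From there it moves to the left at unit speed and dies at $0$. Assumption {\bf(H1)} holds. For $y\in(0,1]$ we have $v(t,y)=t^{-1}\1_{\{t<y\}}$, so $m_y(\{y\})=1/y$. The function $v(\cdot,*)$ solves $v'=-v^2-v+v(\cdot,1)$, so $H$ has a density under $\P_{\delta_*}$. By \eqref{Q}, for $t>0$,
$$
\Q_*(h=\tau+1,\ \tau<t<\sigma)=\Pi_*\big[W_t^{\tau+1}(\tau+1-t)^{-1};\ \tau<t<\tau+1\big]>0 .
$$
Hence, for a set of $h$ of positive measure, the spine given $h$ jumps exactly at time $h-1$ with positive probability. This event is $\Pi_*$-null. On it, after the jump, the immigrants with $H(\omega)=h-s$ have positive intensity.
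\end{exam}

The last example shows that the spine can die early.

\begin{exam}\rm
In Example \ref{ex2}, switch off the branching on $(0,1]$. For $y\in(0,1]$ we then have $v(t,y)=\infty$ for $t<y$ and $v(t,y)=0$ for $t\ge y$, so $m_y=0$. Under $\P_{\delta_*}$, the population dies exactly one unit of time after the mass at $*$ does, and $\ell(*)=1$. By \eqref{Q}, $\sigma>t$ forces $\xi_t=*$ and $h-t>1$. Thus $\sigma\le h-1$ holds $\Q_*$-a.e. Theorem \ref{main} still recovers the whole process from the immigration before time $\sigma$.
\end{exam}

\end{document}
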